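\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\one}{\mathbf 1}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\hF}{\widehat F}
\newcommand{\se}{\widehat{\mathrm{se}}_n}

\begin{document}

\title[Distribution Theory for Sample Autocorrelations]{Distribution Theory for the Sample Autocorrelations of Heavy Tailed Infinitely Divisible Processes Generated by Conservative Flows}
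\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{infinitely divisible process, conservative flow, Bartlett's formula, phase transition, Studentization, subsampling}

\begin{abstract}
The purpose of this paper is to find the rate of convergence and the limit distribution of the sample autocorrelations of heavy tailed infinitely divisible processes generated by conservative flows, for which only consistency was known. We treat all tail indices $0<\alpha<4$ and all memory parameters $0<\beta<1$. There is a phase transition at $\beta=4/(4+\max(\alpha,2))$, that is, at $\beta=2/3$ whenever the variance is infinite. Below the threshold the error is mixed normal, and the ordinary Studentized autocorrelation is asymptotically standard normal, even if the process has no mean. Above it, the error is driven by a double stable integral or a Rosenblatt variable, and the Studentized statistic diverges. We also construct a confidence interval that is asymptotically exact in both phases and uses no knowledge of $\alpha$ or $\beta$.
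\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To fit or to check a time series model with sample autocorrelations, one has to know how far they are from their limits. For short memory linear processes with finite variance, the answer is Bartlett's formula \cite{Bar}. Its counterpart for linear processes with tail index $0<\alpha<2$ is due to Davis and Resnick \cite{DR}: the error is of order $n^{-1/\alpha}$, up to a slowly varying factor, and its limit is a ratio of stable variables. For nonlinear processes with infinite variance the question often does not arise, because the sample autocorrelations themselves have random limits \cite{DM,RSX1}.

An important exception is the class of processes
\begin{equation}\label{e:X}
X_k=\int_E f\circ T^k(x)\,dM(x),\qquad k=1,2,\dots,
\end{equation}
where $M$ is a heavy tailed symmetric infinitely divisible random measure and $T$ is a conservative map preserving the infinite control measure $\mu$. The length of memory is described by a parameter $\beta$: a trajectory of $T$ returns to the support of $f$ about $n^\beta$ times in $n$ steps. Resnick, Samorodnitsky and Xue \cite{RSX2} discovered, for Markov shifts, that the sample autocorrelations of \eqref{e:X} have nonrandom limits. Owada \cite{Owa} proved for a large class of pointwise dual ergodic maps that
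$$
\widehat\rho_n(h)\stackrel{p}{\to}\rho(h):=\mu(f\cdot f\circ T^h)/\mu(f^2).
$$
His motivating question was whether classical methods based on sample autocorrelations remain usable for such processes. Consistency answers only part of it. To our knowledge, neither the rate nor the limit law of $\widehat\rho_n(h)-\rho(h)$ has been found, even for Markov shifts.

We determine both. Suppose, for this summary, that $\alpha<2$ and $\mu(f)\ne0$. The error has two sources. Each large jump of $M$ carries a trajectory of $T$, and along that trajectory the ratio ergodic theorem has an error of order $n^{-\beta/2}$. In addition, trajectories carried by different jumps visit the support of $f$ simultaneously, which for $\beta>1/2$ produces an error of order $n^{\beta-1}$. Accordingly, the limit law changes at $\beta=2/3$ (Theorem \ref{t:limit}). The rate does not depend on $\alpha$, is not monotone in $\beta$, and is at best $n^{-1/3}$, up to slowly varying factors. Thus the bands of Bartlett and of Davis and Resnick are both too narrow by a power of $n$. Nevertheless, the usual $t$-statistic with a batch means standard error is asymptotically standard normal for $\beta<2/3$, and we give a necessary and sufficient condition for this (Theorem \ref{t:student}). A subsampling interval is valid on both sides of the threshold (Theorem \ref{t:sub}).

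For long memory linear processes, a competition between Gaussian, stable and Rosenblatt limits is known from \cite{Hos,HK}. Hosking \cite{Hos} observed there that the Rosenblatt term cancels in suitable differences of lags, and we find a similar cancellation. For the model \eqref{e:X}, the ingredients of our limits have appeared separately in the study of partial sums. Mittag-Leffler processes occur in \cite{OS}, and Brownian motions time-changed by them in \cite{JOS,Tho}. Multiple stable integrals of intersection local times were introduced in \cite{BOW}, and Rosenblatt limits for double integrals with finite variance were obtained in \cite{Bai}. Here these objects have to be obtained jointly, and together with the standard error. We achieve this by showing that the interaction between trajectories is approximately a quadratic function of finitely many partial sums of $(X_k)$. Only limit theorems for a single trajectory are then needed.

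Section \ref{sec:ergodic} describes the dynamical setting. The three theorems and the examples are in Section \ref{sec:main}. Section \ref{sec:lemmas} contains the auxiliary results, and Section \ref{sec:proof} the proofs of the theorems.

We write
$$
\widehat\rho_n(h)=\sum_{k=1}^nX_kX_{k+h}\Big/\sum_{k=1}^nX_k^2 .
$$
For a function $u$ on $E$ and a finite set $I$ of integers, let $u_k=u\circ T^k$, $S_Iu=\sum_{k\in I}u_k$ and $S_nu=S_{[1,n]}u$. Weak convergence is denoted by $\Rightarrow$, and regular variation with index $\gamma$ by $RV_\gamma$. The standard facts on regular variation that we use are in \cite{BGT}. The constant $C$ may change from line to line. Ratios with a zero denominator may be defined arbitrarily.

\section{Ergodic Theoretical Notions}\label{sec:ergodic}

Let $T$ be a conservative, ergodic and measure preserving map on a standard $\sigma$-finite measure space $(E,\mathcal E,\mu)$ with $\mu(E)=\infty$; see \cite{Aar} for the terminology. Fix a set $A$ with $\mu(A)=1$. Functions on $A$ are extended by zero to $E$. Let $\varphi(x)=\min\{k\ge1:T^kx\in A\}$. The induced map $F=T^\varphi:A\to A$ preserves $\mu|_A$. We denote the dual operators of $T$ and $F$ by $\widehat T$ and $\hF$, so that $\int_A\hF u\cdot v\,d\mu=\int_Au\cdot v\circ F\,d\mu$. Put
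$$
p(t)=\mu(A\cap\{\varphi>t\}),\qquad w_n=\mu(\varphi\le n)=\sum_{k=0}^{n-1}p(k),\qquad a_n=\frac n{w_n},
$$
and $\mu_n=\mu(\,\cdot\,\cap\{\varphi\le n\})/w_n$. Both $(w_n)$ and $(a_n)$ are nondecreasing, and $a_n=\int S_n\one_A\,d\mu_n\ge1$.

We use the standard hypotheses of operator renewal theory \cite{MT}, with a function space that is an algebra.

\begin{condition}\label{c:dyn}
(a) $p\in RV_{-\beta}$ for some $0<\beta<1$.

(b) There is a complex Banach algebra $\cB\subset L^\infty(A)$, containing the constants and closed under conjugation, with $\|u\|_\infty\le\|u\|$. The operators $R_ku=\hF(u\one_{\{\varphi=k\}})$ act on $\cB$, and $\|R_k\|\le C\mu(A\cap\{\varphi=k\})$.

(c) Let $R(z)=\sum_{k\ge1}R_kz^k$. Then $1$ is a simple isolated eigenvalue of $R(1)=\hF$ on $\cB$, and $\mathrm{Id}-R(z)$ is invertible for $|z|\le1$, $z\ne1$.
\end{condition}

By (a), $w_n\in RV_{1-\beta}$, $a_n\in RV_\beta$ and $a_np(n)\to1-\beta$. By (c), $\mathrm{Id}-\hF$ is invertible on $\{u\in\cB:\mu(u)=0\}$. Let $T_ku=\one_A\widehat T^ku$. The renewal equation reads $\sum_{k\ge0}T_kz^k=(\mathrm{Id}-R(z))^{-1}$ for $|z|<1$. We quote the following from \cite[Propositions 2.7 and 2.9, Lemma 4.1, Theorem 2.1]{MT}.

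\begin{proposition}\label{p:MT}
Assume Condition \ref{c:dyn}.

(i) For $0<|\omega|\le\pi$ and $0\le s\le1$,
$$
\|R(e^{i\omega})-R(1)\|\le Cp(1/|\omega|),\qquad \|(\mathrm{Id}-R(se^{i\omega}))^{-1}\|\le C/p(1/|\omega|).
$$

(ii) If $\beta>1/2$, then $w_kT_ku\to c_\beta\,\mu(u)$ in $\cB$ for every $u\in\cB$, where $c_\beta=1/(\Gamma(\beta)\Gamma(2-\beta))$.
\end{proposition}

\section{Limit Theorems on the Sample Autocorrelations}\label{sec:main}

Let $M$ be an independently scattered random measure with
$$
Ee^{itM(B)}=\exp\Bigl\{-\mu(B)\int_\bbr(1-\cos tz)\,\nu(dz)\Bigr\},\qquad\mu(B)<\infty,
$$
where $\nu$ is a symmetric L\'evy measure satisfying
\begin{equation}\label{e:RV}
t\mapsto\nu(|z|>t)\ \text{ belongs to }RV_{-\alpha}\ \text{ for some }0<\alpha<4 .
\end{equation}
From now on we assume Condition \ref{c:dyn} and \eqref{e:RV}, and $(X_k)$ is given by \eqref{e:X} with a real nonzero $f\in\cB$.

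Fix $H\ge1$, and let $\boldsymbol\rho$ and $\widehat{\boldsymbol\rho}_n$ be the vectors of $\rho(h)$ and $\widehat\rho_n(h)$, $1\le h\le H$. Define
$$
\mathbf g=\bigl(f\cdot(f_h-\rho(h)f)\bigr)_{h\le H},\qquad \mathbf v=\mu(f)^2\bigl(1-\rho(h)\bigr)_{h\le H}.
$$
We have $\rho(h)<1$, since otherwise $f_1^2+\dots+f_h^2$ would be an integrable invariant function. Hence $\mathbf v=0$ only if $\mu(f)=0$. The function $\mathbf g$ is supported by $A$ and has mean zero. The role of Bartlett's matrix is played by
$$
\Sigma=\lim_{N\to\infty}\frac1N\int_A\Bigl(\sum_{j<N}\mathbf g\circ F^j\Bigr)\Bigl(\sum_{j<N}\mathbf g\circ F^j\Bigr)^{\!\top}d\mu ,
$$
which exists by Lemma \ref{l:mart}.

Choose $d_n$ with $w_n\nu(|z|>d_n)\to1$, and put
$$
e_n^2=\begin{cases}d_n^2,&\alpha<2,\\ w_n\int_{|z|\le d_n}z^2\nu(dz),&\alpha\ge2,\end{cases}
\qquad\qquad\delta_n=\frac{d_n^2}{e_n^2\sqrt{a_n}} .
$$
In particular, $\delta_n=a_n^{-1/2}$ if $\alpha<2$. With $\bar\alpha=\max(\alpha,2)$, the sequence $(\delta_n)$ is regularly varying with index $-\beta/2-(1-\beta)(1-2/\bar\alpha)$, which lies in $(-1/2,0)$. The index of $(w_n\delta_n)$ is $2(1-\beta)/\bar\alpha-\beta/2$. It is positive below, and negative above, the threshold
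$$
\beta_c=\frac4{4+\bar\alpha}\in\Bigl(\frac12,\frac23\Bigr].
$$

We now describe the limits. Let $S_\beta$ be a subordinator with $Ee^{-sS_\beta(u)}=\exp\{-u\Gamma(2-\beta)s^\beta\}$. Let $V$ be independent of it, with density $(1-\beta)v^{-\beta}$ on $(0,1)$. Define the delayed Mittag-Leffler process
$$
L(t)=\inf\{u\ge0:V+S_\beta(u)\ge t\},\qquad0\le t\le1 ,
$$
and note that $L(1)>0$ a.s. Take the following independent objects: copies $L_i$ of $L$; the arrival times $(\Gamma_i)$ of a unit rate Poisson process; Rademacher variables $\epsilon_i$; and a centered Gaussian process $Y$ with $EY(s)Y(t)=EL(s)L(t)$. The last one is a fractional Brownian motion of index $(1+\beta)/2$. Set
$$
W=\sum_{i\ge1}\Gamma_i^{-4/\alpha}L_i(1),\qquad
D=\begin{cases}\sum_{i\ge1}\Gamma_i^{-2/\alpha}L_i(1),&\alpha<2,\\1,&\alpha\ge2.\end{cases}
$$
For an even integer $q$, write $\Delta_lL=L(l/q)-L((l-1)/q)$, $1\le l\le q$. If $\beta>1/2$, let
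$$
J(L_i,L_j)=\lim_{q\to\infty}q\sum_{l=1}^q\Delta_lL_i\,\Delta_lL_j,\qquad i\ne j,
$$
be the intersection local time, and let
$$
\Lambda=\begin{cases}\sum_{i\ne j}\epsilon_i\epsilon_j(\Gamma_i\Gamma_j)^{-1/\alpha}J(L_i,L_j),&\alpha<2,\\[2pt]
\lim_{q\to\infty}q\sum_{l=1}^q\bigl((\Delta_lY)^2-E(\Delta_lY)^2\bigr),&\alpha\ge2.\end{cases}
$$
Thus $\Lambda$ is a double stable integral in the first case and a Rosenblatt variable in the second. Lemma \ref{l:Lambda} shows that these limits exist and that $\Lambda$ has no atoms.

\begin{theorem}\label{t:limit}
Let $G\sim N(0,\Sigma)$ be independent of $(D,W,\Lambda)$.

(i) Suppose that $\mu(f)=0$ or $w_n\delta_n\to\infty$; the latter holds if $\beta<\beta_c$. Then
$$
\delta_n^{-1}(\widehat{\boldsymbol\rho}_n-\boldsymbol\rho)\Rightarrow\frac{\sqrt W\,G}{\mu(f^2)D}\quad\text{in }\bbr^H .
$$

(ii) Suppose that $w_n\delta_n\to c<\infty$; this holds with $c=0$ if $\beta>\beta_c$. Then
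$$
w_n(\widehat{\boldsymbol\rho}_n-\boldsymbol\rho)\Rightarrow\frac{c\sqrt W\,G+\Lambda\mathbf v}{\mu(f^2)D}\quad\text{in }\bbr^H .
$$

(iii) For every $\beta\in(0,1)$ and every $\lambda\in\bbr^H$ orthogonal to $\mathbf v$,
$$
\delta_n^{-1}\langle\lambda,\widehat{\boldsymbol\rho}_n-\boldsymbol\rho\rangle\Rightarrow\frac{\sqrt W\,\langle\lambda,G\rangle}{\mu(f^2)D}.
$$
\end{theorem}

We turn to inference. Fix $\lambda\in\bbr^H$ and put
$$
\theta=\langle\lambda,\boldsymbol\rho\rangle,\quad\widehat\theta_n=\langle\lambda,\widehat{\boldsymbol\rho}_n\rangle,\quad\sigma^2=\lambda^\top\Sigma\lambda,\quad\kappa=\langle\lambda,\mathbf v\rangle,\quad\varepsilon_n=\delta_n+|\kappa|/w_n .
$$
Let $b=b_n$ be \emph{any} integers with $b\to\infty$ and $b/n\to0$. Let $\cI_n$ be the partition of $\{1,\dots,n\}$ into consecutive blocks of length $b$, the last one possibly shorter. The batch means standard error of $\widehat\theta_n$ is
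$$
\se=\Bigl(\sum_{k=1}^nX_k^2\Bigr)^{-1}\Bigl\{\sum_{I\in\cI_n}\Bigl[\sum_{k\in I}\Bigl(\sum_{h=1}^H\lambda_hX_kX_{k+h}-\widehat\theta_nX_k^2\Bigr)\Bigr]^2\Bigr\}^{1/2}.
$$

\begin{theorem}\label{t:student}
Let $\sigma>0$. Then
$$
(\widehat\theta_n-\theta)/\se\Rightarrow N(0,1)
$$
if and only if $\kappa=0$ or $w_n\delta_n\to\infty$. For $\alpha<2$, the last condition reads $w_n^3/n\to\infty$. If $\kappa\ne0$ and $w_n\delta_n\to0$, then $|\widehat\theta_n-\theta|/\se\to\infty$ in probability.
\end{theorem}

For an interval $I$ of integers, let $\widehat\theta_I=\sum_h\lambda_h\sum_{k\in I}X_kX_{k+h}/\sum_{k\in I}X_k^2$. Let $I^-$ consist of the first $\lfloor|I|/2\rfloor$ elements of $I$, let $I^+=I\setminus I^-$, and put
$$
\bar\theta_I=\tfrac12(\widehat\theta_{I^+}+\widehat\theta_{I^-}),\qquad s_I=|\widehat\theta_{I^+}-\widehat\theta_{I^-}| .
$$
Given $0<\gamma<1$, let $\widehat c_n$ be the empirical $(1-\gamma)$-quantile of the numbers $|\bar\theta_I-\widehat\theta_n|/s_I$, where $I$ runs over the blocks of length $b$ in $\cI_n$. The idea of subsampling a self-normalized statistic is borrowed from \cite{PR,MJ,BTZ}, whose dependence assumptions differ from ours.

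\begin{theorem}\label{t:sub}
Let $\sigma>0$. If $\beta=\beta_c$ and $\kappa\neq0$, assume also that $w_n\delta_n$ converges in $[0,\infty]$. Then
$$
P\bigl(|\bar\theta_{[1,n]}-\theta|\le\widehat c_n\,s_{[1,n]}\bigr)\to1-\gamma,\qquad\widehat c_n\,s_{[1,n]}=O_P(\varepsilon_n).
$$
\end{theorem}

\begin{remark}
By the delta method, Theorem \ref{t:limit} gives the limit laws of smooth functions of the sample autocorrelations, such as the Yule--Walker estimators. Part (iii) shows that the slow term affects one direction only. For instance, the ratios $(1-\widehat\rho_n(h))/(1-\widehat\rho_n(1))$ have error $O_P(\delta_n)$ for every $\beta$.
\end{remark}

\begin{remark}
We ask more regularity of $T$ and $f$ than is needed for consistency in \cite{Owa}, because we use a central limit theorem along trajectories. On the other hand, no condition on $T\times T$ or on $\nu$ near the origin is required. We do not treat $\beta=0$ or $\alpha\ge4$. If $\Sigma=0$, part (i) of Theorem \ref{t:limit} is only an upper bound on the rate.
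\end{remark}

The theorems apply to the following two classes of flows.

\begin{example}
Let $T$ be the shift on the path space of an irreducible, aperiodic, null recurrent Markov chain on $\mathbb Z$, as in \cite{RSX2}. Let $A=\{x_0=0\}$, and suppose that $P_0(\varphi>n)\in RV_{-\beta}$. Then $F$ is the shift on the i.i.d.\ excursions from $0$. Let $\cB$ be the Lipschitz functions for the metric $2^{-s(x,y)}$, where $s(x,y)$ is the number of initial excursions common to $x$ and $y$. Part (b) of Condition \ref{c:dyn} is immediate. The operator $R(z)$ multiplies constants by $E_0z^\varphi$ and contracts the Lipschitz seminorm by a factor $1/2$, so (c) follows from aperiodicity. Any bounded function on $A$ depending on finitely many coordinates belongs to $\cB$. For $f=\one_A$, we have $\rho(h)=P_0(x_h=0)$ and $\Sigma_{11}=\rho(1)(1-\rho(1))$.
\end{example}

\begin{example}
Let $T$ be a topologically mixing AFN interval map whose return time has a regularly varying tail. Parts (b) and (c) of Condition \ref{c:dyn} are verified in \cite[Section 11]{MT}, with $\cB$ the functions of bounded variation on a suitable set $A$ bounded away from the indifferent fixed points. A typical case is $Tx=x(1+(2x)^{1/\beta})$ on $(0,1/2)$ and $Tx=2x-1$ on $A=(1/2,1)$. The same reference covers systems with a Gibbs--Markov first return map.
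\end{example}

\section{Important Ingredients}\label{sec:lemmas}

Lemmas \ref{l:mart}--\ref{l:path} concern a single trajectory of $T$. Lemmas \ref{l:kernel} and \ref{l:off} control the interaction between trajectories, and Lemma \ref{l:Lambda} deals with $\Lambda$.

Let $\cA$ be the smallest algebra of functions on $A$ that contains $\cB$ and the indicators $\one_{\{\varphi=k\}}$ and is closed under $u\mapsto u\circ F$. The first lemma is a form of Gordin's decomposition \cite{Gor}.

\begin{lemma}\label{l:mart}
We have $ff_h\in\cA$ for all $h\ge0$. Every real $u\in\cA$ can be written as
$$
u-\mu(u)=m+\chi\circ F-\chi,\qquad m,\chi\in\cA,\quad\hF m=0 .
$$
If $u\in\cB$, then $\|m\|_\infty+\|\chi\|_\infty\le C\|u\|$.
\end{lemma}

\begin{proof}
Let $\varphi_j=\sum_{i<j}\varphi\circ F^i$. On $A$ we have $ff_h=\sum_{j\le h}\one_{\{\varphi_j=h\}}f\cdot f\circ F^j$, which is in $\cA$.

The algebra $\cA$ is spanned by the products $\prod_{i=0}^j(u^{(i)}\iota_i)\circ F^i$, where $u^{(i)}\in\cB$ and each $\iota_i$ is $1$ or some $\one_{\{\varphi=k\}}$. Since $\hF(u\cdot v\circ F)=v\hF u$, Condition \ref{c:dyn}(b) shows that $\hF\cA\subset\cA$, and that each $u\in\cA$ has $\hF^ju\in\cB$ for some $j\ge1$. We may assume $\mu(u)=0$. Put
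$$
\chi=\sum_{i=1}^{j-1}\hF^iu+(\mathrm{Id}-\hF)^{-1}\hF^ju,\qquad m=u+\chi-\chi\circ F .
$$
Then $\chi-\hF\chi=\hF u$, so $\hF m=0$. For $u\in\cB$, take $j=1$.
\end{proof}

The functions $m\circ F^j$ are orthogonal. Hence $\Sigma$ exists. Moreover, for
$$
g=\langle\lambda,\mathbf g\rangle
$$
we have $\sigma^2=\mu(m^2)$, where $m$ is the martingale part of $g$. The letter $m$ has this meaning below.

Let $(\xi_j)_{j\ge0}$ be the stationary sequence in $A$ with marginal law $\mu|_A$ and $F(\xi_{j+1})=\xi_j$. It is a Markov chain with transition operator $\hF$. We call its law \emph{admissible} if the initial distribution is replaced by any absolutely continuous one. Put
$$
\tau_j=\sum_{i=1}^j\varphi(\xi_i),\qquad\cM_j=\sum_{i=1}^jm(\xi_i).
$$
Then $(\cM_j)$ is a martingale with bounded increments. More generally, by Lemma \ref{l:mart}, for real $u\in\cA$,
\begin{equation}\label{e:LLN}
\bbE\max_{j\le k}\Bigl(\sum_{i<j}u(\xi_i)-j\mu(u)\Bigr)^2\le C_uk
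\end{equation}
for all admissible laws, and $C_u\le C\|u\|^2$ if $u\in\cB$.

\begin{lemma}\label{l:chain}
Under any sequence of admissible laws,
$$
\bigl(\tau_{\lfloor a_nt\rfloor}/n,\ \cM_{\lfloor a_nt\rfloor}/\sqrt{a_n}\bigr)_{t\ge0}\Rightarrow(S_\beta(t),\sigma B(t))_{t\ge0}
$$
in finite dimensional distributions, where $B$ is a standard Brownian motion independent of $S_\beta$. The second component is tight for the locally uniform topology.
\end{lemma}

\begin{proof}
We use the principle of conditioning \cite{Jak}. Fix $s\ge0$ and $y\in\bbr$, and let $\zeta=\exp\{-s\varphi/n+iym/\sqrt{a_n}\}$ and $u^{(n)}=a_n\hF(1-e^{-s\varphi/n})$. Karamata's Tauberian theorem gives $\mu(u^{(n)})\to\Gamma(2-\beta)s^\beta$. Condition \ref{c:dyn}(b) gives $\|u^{(n)}\|\le C\mu(u^{(n)})$. Since $m$ is bounded and $\hF m=0$,
$$
\hF\zeta=1-a_n^{-1}\bigl(u^{(n)}+\tfrac12y^2\hF(m^2)\bigr)+O(a_n^{-3/2})\quad\text{in }L^\infty(A).
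$$
By \eqref{e:LLN}, it follows that
$$
\prod_{j\le a_nt}\hF\zeta(\xi_{j-1})\stackrel p\to\exp\bigl\{-t\bigl(\Gamma(2-\beta)s^\beta+\sigma^2y^2/2\bigr)\bigr\}.
$$
The product $\prod_{j\le a_nt}\zeta(\xi_j)/\hF\zeta(\xi_{j-1})$ has mean one and is bounded uniformly in $n$. Therefore $\bbE\prod_{j\le a_nt}\zeta(\xi_j)$ converges to the same exponential. The initial laws were arbitrary, so the conditional expectations given $\xi_0$ converge in $L^\infty(A)$. The Markov property now gives the finite dimensional convergence. Tightness follows from $\bbE(\cM_j-\cM_i)^4\le C(j-i)^2$.
\end{proof}

Since the chain runs backwards in time, we divide $\{1,\dots,n\}$ into $q$ cells numbered from the right:
$$
K_l=\{k:n(1-l/q)<k\le n(1-(l-1)/q)\},\qquad1\le l\le q .
$$

\begin{lemma}\label{l:path}
(a) Under $\mu_n$, jointly in $l\le q$ and in finitely many real $u\in\cA$,
$$
\bigl(S_{K_l}u/a_n,\ S_{K_l}g/\sqrt{a_n}\bigr)\Rightarrow\bigl(\mu(u)\Delta_lL,\ \sigma\Delta_l(B\circ L)\bigr),
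$$
where $B$ is independent of $L$.

(b) For each $j\ge1$ and every interval $I$ of length at most $n$,
$$
\int_E\bigl((S_I\one_A)^j+|S_Ig|^{2j}\bigr)\,d\mu\le C_jw_na_n^j .
$$

(c) $a_n^{-1}\bigl(\sum_{I\in\cI_n}(S_Ig)^2-\sigma^2S_n\one_A\bigr)\to0$ in $\mu_n$-probability.
\end{lemma}

\begin{proof}
We first represent $\mu_n$ by the chain. Let $\bbP(V_n=v)=p(v)/w_n$ for $0\le v<n$. Given $V_n=v$, start the chain from the law $\mu(\,\cdot\mid A\cap\{\varphi>v\})$. Define the stopping times $N(t)=\min\{j:V_n+\tau_j\ge nt\}$, and let $N=N(1)$. We claim that the times and places of the visits to $A$ during $[1,n]$, listed from the last one, have under $\mu_n$ the same law as
$$
(n-V_n-\tau_j,\ \xi_j),\qquad0\le j<N .
$$
Indeed, let $1\le k\le n$ and $A'\subset A$. In both models, the probability that the $j$th pair exists and lies in $\{k\}\times A'$ is
$$
w_n^{-1}\mu\bigl(A'\cap\{\varphi_j\le n-k<\varphi_{j+1}\}\bigr).
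$$
In the first model this follows from the invariance of $\mu$. In the second it follows from $\tau_j=\varphi_j(\xi_j)$ and $\tau_j+\varphi(\xi_0)=\varphi_{j+1}(\xi_j)$. The $j$th pair determines all pairs of smaller index, so the claim follows.

(a) By regular variation, $V_n/n\Rightarrow V$. Lemma \ref{l:chain} holds for arbitrary admissible laws, so its limit is independent of $V$. Since $\{N(t)>j\}=\{V_n+\tau_j<nt\}$, we obtain $N(t)/a_n\Rightarrow L(t)$, jointly in finitely many $t$ and with the convergence of the martingale. Now $N(t)$ is the number of visits in $(n-nt,n]$. By \eqref{e:LLN} and Lemma \ref{l:mart},
$$
\sum_{j<N(t)}u(\xi_j)=\mu(u)N(t)+O_P(\sqrt{a_n}),\qquad\sum_{j<N(t)}g(\xi_j)=\cM_{N(t)}+O(1).
$$
Part (a) follows by composition.

(b) By Lemma \ref{l:chain}, there is $\varrho<1$ such that $\bbE e^{-\tau_{\lfloor a_n\rfloor}/n}\le\varrho$ for all admissible laws and all large $n$. By the Markov property,
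$$
\bbP(N>k\lfloor a_n\rfloor)\le\bbP(\tau_{k\lfloor a_n\rfloor}<n)\le e\varrho^k .
$$
Hence $\bbE N^j\le C_ja_n^j$. Burkholder's inequality gives $\bbE|\cM_N|^{2j}\le C_j\bbE N^j$. This proves (b) for $I=[1,n]$. Other intervals are covered by the invariance of $\mu$ and the monotonicity of $w_n$ and $a_n$.

(c) The visits during a block $I$ have indices $N_I\le j<N_I'$, where $N_I\le N_I'$ are stopping times. Put $\cM_I=\cM_{N_I'}-\cM_{N_I}$. The difference $S_Ig-\cM_I$ is bounded, and it vanishes if $I$ contains no visit. The expected number of visited blocks is at most $(2n/b)w_b/w_n=2a_n/a_b=o(a_n)$. By the triangle inequality in $\ell^2$, it suffices to prove (c) with $\cM_I$ in place of $S_Ig$.

By optional stopping, the variables $\cM_I^2-\sum_{N_I<j\le N_I'}m(\xi_j)^2$ are centered and orthogonal. By Burkholder's inequality and (b), each has variance at most $C\bbE(N_I'-N_I)^2\le Cba_b/w_n$. Their sum therefore has variance at most $Ca_na_b=o(a_n^2)$. Finally, $\sum_{j\le N}m(\xi_j)^2=\sigma^2N+O_P(\sqrt{a_n})$ by \eqref{e:LLN}.
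\end{proof}

Write $r(k)=\mu(ff_{|k|})=\mu(f\,T_{|k|}f)$, so that $\mu(f_jf_k)=r(j-k)$. For $\beta>1/2$, let $\cK(s,t)=c_\beta|s-t|^{\beta-1}$, a square integrable kernel on $[0,1]^2$. Proposition \ref{p:MT}(ii) and Karamata's theorem give
\begin{equation}\label{e:r2}
w_kr(k)\to c_\beta\mu(f)^2,\qquad\sum_{|k|\le n}r(k)^2\le Cn/w_n^2 .
\end{equation}
Consequently, for each fixed $h$,
\begin{equation}\label{e:L2}
w_n\,r(\lfloor nt\rfloor-\lfloor ns\rfloor+h)\to\mu(f)^2\cK(s,t)\quad\text{in }L^2([0,1]^2).
\end{equation}
Indeed, the convergence is uniform on $\{|s-t|\ge\epsilon\}$. By \eqref{e:r2}, the remaining strip contributes $O(\epsilon^{2\beta-1})$ to the squared norm as $n\to\infty$. Applying this with $f=\one_A$, and using parts (a) and (b) of Lemma \ref{l:path}, we obtain
\begin{equation}\label{e:Lmom}
E\Delta_lL=\frac1q,\qquad E\,\Delta_lL\,\Delta_{l'}L=\int_{(l-1)/q}^{l/q}\int_{(l'-1)/q}^{l'/q}\cK(s,t)\,dt\,ds\qquad(\beta>1/2).
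\end{equation}

Let $P_q$ be the projection in $L^2[0,1]$ that averages over the intervals $((l-1)/q,l/q]$. The halves $I^+$ and $I^-$ of $I=[1,n]$ consist of the cells with $l\le q/2$ and $l>q/2$, respectively. We denote the corresponding sums over $l$ by $\sum^\pm_l$. The restrictions of $\cK$ to $[0,1/2]^2$ and $[1/2,1]^2$ are denoted by $\cK^+$ and $\cK^-$.

\begin{lemma}\label{l:kernel}
Let $\widetilde f=\sum_{h=0}^H\widetilde\lambda_hf_h$ with real coefficients, and let $\lambda_*=\sum_h\widetilde\lambda_h$. For an interval $I$, let $k_I=\sum_{j\in I}f_j\otimes\widetilde f_j$, and let $\|\cdot\|_2$ be the norm in $L^2(\mu\times\mu)$.

(a) If $|I|\le n$, then
$$
\|k_I\|_2^2\le\begin{cases}Cn,&\text{if }\lambda_*\mu(f)=0,\\ C_\epsilon n^{1+\epsilon}\ \text{ for every }\epsilon>0,&\text{if }\beta\le1/2,\\ Ca_n^2,&\text{if }\beta>1/2.\end{cases}
$$

(b) If $\beta>1/2$ and $I=[1,n]$, then
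$$
\lim_{q\to\infty}\limsup_{n\to\infty}\frac1{a_n}\Bigl\|k_{I^\pm}-\lambda_*\frac qn{\sum_l}^\pm S_{K_l}f\otimes S_{K_l}f\Bigr\|_2=0 .
$$
\end{lemma}

\begin{proof}
(a) By the renewal equation, Proposition \ref{p:MT}(i) and dominated convergence as $|z|\uparrow1$, the sequence $r$ has the spectral density
$$
\varsigma(\omega)=2\operatorname{Re}\mu\bigl(f\,(\mathrm{Id}-R(e^{i\omega}))^{-1}f\bigr)-r(0)\le C/p(1/|\omega|).
$$
If $\mu(f)=0$, write $f=(\mathrm{Id}-R(1))u$ with $u\in\cB$. Then
$$
(\mathrm{Id}-R(z))^{-1}f=u+(\mathrm{Id}-R(z))^{-1}(R(z)-R(1))u
$$
is bounded on the unit circle, and so is $\varsigma$. The sequence $\widetilde r(k)=\mu(\widetilde f\widetilde f_{|k|})$ has the spectral density $|\sum_h\widetilde\lambda_he^{ih\omega}|^2\varsigma(\omega)$. This is bounded if $\mu(f)=0$, and also if $\lambda_*=0$. Now
$$
\|k_I\|_2^2=\sum_{j,j'\in I}r(j-j')\widetilde r(j-j')
$$
is the trace of a product of two nonnegative definite matrices. The first has trace at most $nr(0)$, and the second has bounded operator norm. This proves the first bound.

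In general, treating each lag separately gives $\|k_I\|_2^2\le Cn\sum_{|k|\le n}r(k)^2$. For $\beta>1/2$ we apply \eqref{e:r2}. For $\beta\le1/2$, the density $\varsigma$ belongs to $L^s$ for every $1<s<2$. By the Hausdorff--Young inequality, $r\in\ell^{s'}$ for every $s'>2$, and H\"older's inequality gives the second bound.

(b) By linearity, assume $\widetilde f=f_h$. The squared norm equals
\begin{multline*}
\sum_{j,j'\in I^\pm}r(j-j')^2-\frac{2q}n\sum_{j\in I^\pm}{\sum_l}^\pm\sum_{k,k'\in K_l}r(j-k)r(j+h-k')\\
+\frac{q^2}{n^2}{\sum_{l,l'}}^\pm\Bigl(\sum_{k\in K_l}\sum_{k'\in K_{l'}}r(k-k')\Bigr)^2 .
\end{multline*}
Divide by $a_n^2=n^2/w_n^2$. By \eqref{e:L2}, the result converges to
$$
\mu(f)^4\bigl(\|\cK^\pm\|_{HS}^2-2\|\cK^\pm P_q\|_{HS}^2+\|P_q\cK^\pm P_q\|_{HS}^2\bigr).
$$
This tends to zero as $q\to\infty$, because $\cK^\pm$ is Hilbert--Schmidt and $P_q\to\mathrm{Id}$ strongly.
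\end{proof}

Let $\Pi$ be a Poisson process on $\bbr\times E$ with intensity $\nu\times\mu$. We write $\sum_\Pi$ for a sum over its points $(z,x)$. We may assume that $X_j=\sum_\Pi zf_j(x)$, understood as the limit in probability of the sums over $|z|>\epsilon$. Sums weighted by $z^2$ converge absolutely. By Karamata's theorem, for each $t>0$,
\begin{equation}\label{e:trunc}
\begin{gathered}
w_n\nu(|z|>td_n)\to t^{-\alpha},\qquad\frac{w_n}{d_n^4}\int_{|z|\le td_n}z^4\nu(dz)\to\frac{\alpha\,t^{4-\alpha}}{4-\alpha},\\
\frac{w_n}{e_n^2}\int_{|z|\le td_n}z^2\nu(dz)\to\begin{cases}\alpha\,t^{2-\alpha}/(2-\alpha),&\alpha<2,\\1,&\alpha\ge2.\end{cases}
\end{gathered}
\end{equation}
Moreover, $d_n/e_n\to0$ if $\alpha\ge2$. For a finite sum $k=\sum c_{jj'}f_j\otimes f_{j'}$, define the off-diagonal part
$$
\Psi[k]=\sum_{j,j'}c_{jj'}\Bigl(X_jX_{j'}-\sum_\Pi z^2f_j(x)f_{j'}(x)\Bigr).
$$

\begin{lemma}\label{l:off}
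Uniformly over finite families $(k^{(i)})$ of such sums, with indices $j,j'$ in $[1,n+H]$,
$$
\frac1{a_ne_n^2}\Bigl(\sum_i\Psi[k^{(i)}]^2\Bigr)^{1/2}=O_P\Bigl(\frac1n\Bigl(\sum_i\|k^{(i)}\|_2^2\Bigr)^{1/2}\Bigr).
$$
\end{lemma}

\begin{proof}
Only points with $\varphi(x)\le n+H$ are involved. By \eqref{e:trunc}, the probability that one of them has $|z|>td_n$ is at most $2t^{-\alpha}$ for large $n$. So we may delete such points, with $t$ large and fixed. If we also delete the points with $|z|\le\epsilon$, then $\Psi[k]$ is the finite sum of $zz'k(x,x')$ over ordered pairs of distinct points. The signs of the $z$'s are independent and symmetric. Hence, by the Mecke formula,
$$
E\Psi[k]^2\le2\Bigl(\int_{|z|\le td_n}z^2\nu(dz)\Bigr)^2\|k\|_2^2\le C_t\,e_n^4w_n^{-2}\|k\|_2^2 .
$$
By Fatou's lemma, the bound persists as $\epsilon\downarrow0$. Sum over $i$, apply Markov's inequality, and recall that $a_nw_n=n$.
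\end{proof}

Define $W^\pm$ and $D^\pm$ by replacing $L_i(1)$ with $\sum_l^\pm\Delta_lL_i$; if $\alpha\ge2$, let $D^\pm=1/2$. These variables are a.s.\ positive. Let $J_q^\pm(L_i,L_j)=q\sum_l^\pm\Delta_lL_i\Delta_lL_j$ and
$$
\Lambda_q^\pm=\begin{cases}\sum_{i\ne j}\epsilon_i\epsilon_j(\Gamma_i\Gamma_j)^{-1/\alpha}J_q^\pm(L_i,L_j),&\alpha<2,\\[2pt] q\sum_l^\pm\bigl((\Delta_lY)^2-E(\Delta_lY)^2\bigr),&\alpha\ge2.\end{cases}
$$

\begin{lemma}\label{l:Lambda}
Let $\beta>1/2$. As $q\to\infty$, $J_q^\pm$ converges in $L^2$ and $\Lambda_q^\pm$ converges in probability. The limits satisfy $J=J^++J^-$ and $\Lambda=\Lambda^++\Lambda^-$. The variable $\Lambda$ has no atoms, and for $(y^+,y^-)\ne(0,0)$,
\begin{equation}\label{e:noatom}
P\bigl(y^+\Lambda^+/D^++y^-\Lambda^-/D^-=0\bigr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:Lmom}, $EJ_q^\pm J_{q'}^\pm=\|P_q\cK^\pm P_{q'}\|_{HS}^2$, which converges as $q,q'\to\infty$. So $(J_q^\pm)$ is Cauchy in $L^2$.

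Let $\alpha\ge2$. Then $E\Lambda_q^\pm\Lambda_{q'}^\pm$ is twice the same quantity, so $\Lambda_q^\pm$ converges in the second Wiener chaos. The variance of $y^+\Lambda^++y^-\Lambda^-$ is $2\iint\phi(s)\phi(t)\cK(s,t)^2ds\,dt$, where $\phi=y^+\one_{[0,1/2]}+y^-\one_{(1/2,1]}$. It is positive, since $|t|^{2\beta-2}$ has a positive Fourier transform. A nonzero element of the second chaos has no atoms, which proves both remaining assertions.

Let $\alpha<2$. Given $(\Gamma_i)$, the double series defining $\Lambda^\pm$ converges in $L^2$, and
$$
E\bigl[(\Lambda_q^\pm-\Lambda^\pm)^2\mid(\Gamma_i)\bigr]\le2\Bigl(\sum_i\Gamma_i^{-2/\alpha}\Bigr)^2E(J_q^\pm-J^\pm)^2\to0 .
$$
Fix $i$, and condition on all variables except $x=\Gamma_{2i-1}^{-1/\alpha}$ and $x'=\Gamma_{2i}^{-1/\alpha}$. The pair $(x,x')$ has a conditional density. The variable $\Lambda^\pm$ is a linear combination of $1,x,x',xx'$, in which the coefficient of $xx'$ is $2\epsilon_{2i-1}\epsilon_{2i}J^\pm(L_{2i-1},L_{2i})$. The variable $D^\pm$ is a linear combination of $1,x^2,x'^2$ with a positive constant term.

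On the event $\{J(L_{2i-1},L_{2i})\ne0\}$, therefore, $\Lambda$ is a nonconstant polynomial in $(x,x')$ and takes any given value with probability zero. These events are independent and have the same positive probability, because $EJ=1$. One of them occurs a.s., so $\Lambda$ has no atoms. The same argument applies to $\Lambda^+$ and gives \eqref{e:noatom} when $y^-=0$.

If $y^-\ne0$, use instead the events $\{L_{2i-1}(1/2)=0,\ J^-(L_{2i-1},L_{2i})\ne0\}$. They have positive probability, since $E[J^-(L_1,L_2)\mid L_1]=L_1(1)-L_1(1/2)$. On such an event $J^+(L_{2i-1},L_{2i})=0$, so the polynomial $y^+\Lambda^+D^-+y^-\Lambda^-D^+$ has a nonzero coefficient of $xx'$. This proves \eqref{e:noatom}.
\end{proof}

\section{Proofs of the Theorems}\label{sec:proof}

The plan is as follows. Proposition \ref{p:linear} finds the joint limit of finitely many single sums over $\Pi$. Proposition \ref{p:main} approximates all our statistics by functions of these sums, and Theorems \ref{t:limit} and \ref{t:student} are read off from it. For Theorem \ref{t:sub}, we show in addition that different blocks are asymptotically independent on average.

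Take $\widetilde f=\sum_{h=1}^H\lambda_h(f_h-\rho(h)f)$ in Lemma \ref{l:kernel}. Then $g=f\widetilde f$ and $\kappa=\lambda_*\mu(f)^2$. For any interval $I$,
\begin{equation}\label{e:split}
\sum_{k\in I}\Bigl(\sum_{h=1}^H\lambda_hX_kX_{k+h}-\theta X_k^2\Bigr)=\Phi_I+\Psi[k_I],\qquad\Phi_I=\sum_\Pi z^2S_Ig(x).
\end{equation}
For fixed $q$, let $Z_n$ be the vector with the coordinates
\begin{align*}
Z^1_{n,l}&=\frac1{a_ne_n}\sum_\Pi z\,S_{K_l}f(x),&Z^2_{n,l}&=\frac1{a_n^2e_n^2}\sum_\Pi z^2(S_{K_l}f(x))^2,\\
Z^3_{n,l}&=\frac1{a_ne_n^2}\sum_\Pi z^2S_{K_l}(f^2)(x),&Z^4_{n,l}&=\frac{\Phi_{K_l}}{d_n^2\sqrt{a_n}},
\end{align*}
where $1\le l\le q$. Let $W_n=d_n^{-4}a_n^{-1}\sum_{I\in\cI_n}\Phi_I^2$.

\begin{proposition}\label{p:linear}
We have $(Z_n,W_n)\Rightarrow(Z,\sigma^2W)$, where
$$
Z^4_l=\sigma\sum_i\Gamma_i^{-2/\alpha}\Delta_l(B_i\circ L_i)
$$
with standard Brownian motions $B_i$ independent of each other and of everything else. If $\alpha<2$, then
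$$
(Z^1_l,Z^2_l,Z^3_l)=\sum_i\Bigl(\mu(f)\epsilon_i\Gamma_i^{-1/\alpha}\Delta_lL_i,\ \mu(f)^2\Gamma_i^{-2/\alpha}(\Delta_lL_i)^2,\ \mu(f^2)\Gamma_i^{-2/\alpha}\Delta_lL_i\Bigr).
$$
If $\alpha\ge2$, then $(Z^1_l,Z^2_l,Z^3_l)=\bigl(\mu(f)\Delta_lY,\ \mu(f)^2E(\Delta_lY)^2,\ \mu(f^2)/q\bigr)$.
\end{proposition}

\begin{proof}
Fix $t>0$. Call a point with $\varphi(x)\le n$ \emph{large} if $|z|>td_n$, and \emph{small} otherwise. The two collections are independent.

\emph{Large points.} By \eqref{e:trunc}, their normalized sizes $z/d_n$ converge to the finitely many points $\epsilon_i\Gamma_i^{-1/\alpha}$ with $\Gamma_i<t^{-\alpha}$. Their positions are i.i.d.\ with law $\mu_n$ and independent of the sizes. By Lemma \ref{l:path}(a), their contribution to $Z^4_n$ converges to the series in the statement, restricted to $\Gamma_i<t^{-\alpha}$. The same holds jointly for $Z_n^1,Z_n^2,Z_n^3$ if $\alpha<2$. If $\alpha\ge2$, their contribution to these three vectors vanishes, since $d_n/e_n\to0$.

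In $W_n$, the cross terms between two large points are negligible. Indeed, by the Cauchy--Schwarz inequality and Lemma \ref{l:path}(b),
$$
\sum_{I\in\cI_n}\Bigl(\int|S_Ig|\,d\mu_n\Bigr)^2\le\sum_{I\in\cI_n}\frac{w_b}{w_n}\cdot\frac{C|I|}{w_n}=Ca_n\frac{w_b}{w_n}=o(a_n).
$$
By Lemma \ref{l:path}(c), the value of $W_n$ computed from the large points therefore converges to $\sigma^2\sum_{\Gamma_i<t^{-\alpha}}\Gamma_i^{-4/\alpha}L_i(1)$, jointly with the above.

\emph{Small points.} Their contribution to $\Phi_I$ has mean zero, because $\mu(g)=0$. By \eqref{e:trunc} and Lemma \ref{l:path}(b), its variance is at most $Ct^{4-\alpha}d_n^4|I|/w_n$ for large $n$. So they change $Z^4_n$ by an amount with second moment at most $Ct^{4-\alpha}$. By the triangle inequality in $\ell^2$, the same is true of $W_n^{1/2}$.

If $\alpha<2$, their contribution to $Z^1_n$ has second moment at most $Ct^{2-\alpha}$, and their nonnegative contributions to $Z^2_n$ and $Z^3_n$ have means at most $Ct^{2-\alpha}$.

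If $\alpha\ge2$, their contribution to $Z^1_n$ is a centered infinitely divisible vector. By \eqref{e:trunc} and parts (a) and (b) of Lemma \ref{l:path}, its covariances converge to $\mu(f)^2E\Delta_lL\Delta_{l'}L$, and its fourth cumulants are $O(d_n^4/e_n^4)$. It therefore converges to $(\mu(f)\Delta_lY)_l$, independently of the large points. Their contributions to $Z_n^2$ and $Z_n^3$ have means converging to the stated constants and variances $O(d_n^4/e_n^4)$.

Letting $n\to\infty$ and then $t\downarrow0$ completes the proof.
\end{proof}

\begin{proposition}\label{p:main}
Suppose that, along a subsequence, $\delta_n/\varepsilon_n\to c_1$ and $\kappa/(w_n\varepsilon_n)\to c_2$. Then $c_1+|c_2|=1$, and $c_2=0$ if $\beta\le1/2$; terms multiplied by a vanishing $c_2$ are omitted. Along this subsequence,
\begin{equation}\label{e:joint}
\frac1{\varepsilon_n}\bigl(\widehat\theta_n-\theta,\ \se\bigr)\Rightarrow\frac{\bigl(c_1\sigma\sqrt W\cN+c_2\Lambda,\ c_1\sigma\sqrt W\bigr)}{\mu(f^2)D},
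\end{equation}
and, for $I=[1,n]$, jointly in the two signs,
\begin{equation}\label{e:halves}
\frac{\widehat\theta_{I^\pm}-\theta}{\varepsilon_n}\Rightarrow\eta^\pm:=\frac{c_1\sigma\sqrt{W^\pm}\cN^\pm+c_2\Lambda^\pm}{\mu(f^2)D^\pm}.
\end{equation}
Here $\cN$ is standard normal and $(\cN^+,\cN^-)$ is standard bivariate normal. Each is independent of $(D^\pm,W^\pm,\Lambda^\pm)$.
\end{proposition}

\begin{proof}
The assertions on $c_1,c_2$ follow from the definition of $\varepsilon_n$ and from $\beta_c>1/2$. Lemmas \ref{l:kernel}(a) and \ref{l:off}, applied with $\widetilde f=f$, give
\begin{equation}\label{e:den}
\frac1{a_ne_n^2}\sum_{k\in I^\pm}X_k^2={\sum_l}^\pm Z^3_{n,l}+o_P(1)\Rightarrow\mu(f^2)D^\pm .
\end{equation}
The diagonal part of \eqref{e:split} satisfies
\begin{equation}\label{e:diag}
\frac{\Phi_{I^\pm}}{a_ne_n^2\varepsilon_n}=\frac{\delta_n}{\varepsilon_n}{\sum_l}^\pm Z^4_{n,l}\Rightarrow c_1\sigma\sum_i\Gamma_i^{-2/\alpha}{\sum_l}^\pm\Delta_l(B_i\circ L_i).
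\end{equation}
Given all variables other than $(B_i)$, the two limits are independent centered normal variables with variances $c_1^2\sigma^2W^\pm$.

By Lemma \ref{l:off}, the off-diagonal part $\Psi[k_{I^\pm}]/(a_ne_n^2)$ is $O_P(\|k_{I^\pm}\|_2/n)$. If $\kappa=0$ or $\beta\le1/2$, this is $o_P(\delta_n)$ by Lemma \ref{l:kernel}(a), because the index of $(\delta_n)$ exceeds $-1/2$. Otherwise it is $O_P(1/w_n)$. In either case it is $o_P(\varepsilon_n)$ when $c_2=0$. If $c_2\ne0$, Lemmas \ref{l:kernel}(b) and \ref{l:off} give
\begin{equation}\label{e:offd}
\frac{\Psi[k_{I^\pm}]}{a_ne_n^2\varepsilon_n}=\frac{\lambda_*}{w_n\varepsilon_n}\,q{\sum_l}^\pm\bigl((Z^1_{n,l})^2-Z^2_{n,l}\bigr)+\mathrm{err}_{n,q},
\end{equation}
where $\lim_q\limsup_nP(|\mathrm{err}_{n,q}|>\epsilon)=0$ for every $\epsilon>0$. For fixed $q$, the main term converges to $c_2\Lambda_q^\pm$, jointly with \eqref{e:den}, \eqref{e:diag} and $W_n$. Letting $q\to\infty$ and using Lemma \ref{l:Lambda}, we obtain \eqref{e:halves}. Adding the two halves gives the first coordinate of \eqref{e:joint}, jointly with $W_n\Rightarrow\sigma^2W$.

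It remains to treat the standard error. Put $Q_I=\sum_{k\in I}X_k^2$. By \eqref{e:split},
\begin{equation}\label{e:se}
Q_{[1,n]}\,\se=\Bigl\{\sum_{I\in\cI_n}\bigl(\Phi_I+\Psi[k_I]-(\widehat\theta_n-\theta)Q_I\bigr)^2\Bigr\}^{1/2}.
\end{equation}
In the three cases of Lemma \ref{l:kernel}(a), the sum $\sum_{I\in\cI_n}\|k_I\|_2^2$ is $O(n)$, $O(n^{1+\epsilon})$ and $O(na_b^2/b)$, respectively. The last quantity is $o(a_n^2)$, since $a_n^2/n\in RV_{2\beta-1}$ and $\beta>1/2$ in that case. Hence, by Lemma \ref{l:off},
\begin{equation}\label{e:neg1}
\Bigl(\sum_{I\in\cI_n}\Psi[k_I]^2\Bigr)^{1/2}=o_P(a_ne_n^2\varepsilon_n).
\end{equation}
We claim also that
\begin{equation}\label{e:neg2}
\Bigl(\sum_{I\in\cI_n}Q_I^2\Bigr)^{1/2}=o_P(a_ne_n^2).
\end{equation}
The off-diagonal parts of the $Q_I$ are negligible by the preceding argument with $\widetilde f=f$. For the diagonal parts, delete the points with $|z|>td_n$, as in Lemma \ref{l:off}. Then, by \eqref{e:trunc} and Lemma \ref{l:path}(b),
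$$
\sum_{I\in\cI_n}E\Bigl(\sum_\Pi z^2S_I(f^2)\Bigr)^2\le C_t\frac nb\Bigl(\frac{b^2e_n^4}{w_n^2}+\frac{d_n^4\,ba_b}{w_n}\Bigr)\le C_ta_n^2e_n^4\Bigl(\frac bn+\frac{a_b}{a_n}\Bigr),
$$
which proves \eqref{e:neg2}. We already know that $\widehat\theta_n-\theta=O_P(\varepsilon_n)$. Applying the triangle inequality in \eqref{e:se}, we get
$$
\frac{Q_{[1,n]}}{a_ne_n^2}\,\se=\delta_n\sqrt{W_n}+o_P(\varepsilon_n).
$$
Together with \eqref{e:den}, this completes the proof of \eqref{e:joint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
Fix $\lambda$. In cases (i) and (iii), Proposition \ref{p:main} applies along the whole sequence with $(c_1,c_2)=(1,0)$. In case (ii), $w_n\varepsilon_n\to c+|\kappa|$. If $\kappa\ne0$, then $(c_1,c_2)=(c,\kappa)/(c+|\kappa|)$, and if $\kappa=0$, then $(c_1,c_2)=(1,0)$. Since $\sigma\cN$ has the law of $\langle\lambda,G\rangle$, the theorem follows from \eqref{e:joint} and the Cram\'er--Wold device.
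\end{proof}

\begin{proof}[Proof of Theorem \ref{t:student}]
If $\kappa=0$ or $w_n\delta_n\to\infty$, then $(c_1,c_2)=(1,0)$, and the ratio of the two coordinates in \eqref{e:joint} converges to $\cN$. Otherwise there is a subsequence with $c_2\ne0$. If $c_1=0$, the absolute value of the ratio tends to infinity in probability along it, because $\Lambda\ne0$ a.s. This also proves the last assertion of the theorem. If $c_1>0$, the ratio converges along the subsequence to
$$
\cN+c_2\Lambda/(c_1\sigma\sqrt W).
$$
The second summand is nonzero and independent of $\cN$. Comparing characteristic functions, we see that the sum is not standard normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sub}]
Under the assumptions, $c_1$ and $c_2$ exist along the whole sequence. For $(y^+,y^-)\ne(0,0)$ we have $P(y^+\eta^++y^-\eta^-=0)=0$. If $c_1>0$, this follows by conditioning on everything except $\cN^\pm$. If $c_1=0$, it is \eqref{e:noatom}. Therefore
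$$
\Upsilon=\frac{|\eta^++\eta^-|}{2|\eta^+-\eta^-|}
$$
is finite and has a continuous distribution function. By \eqref{e:halves}, $|\bar\theta_{[1,n]}-\theta|/s_{[1,n]}\Rightarrow\Upsilon$ and $s_{[1,n]}=O_P(\varepsilon_n)$. It is thus enough to show that the empirical law of the numbers $|\bar\theta_I-\widehat\theta_n|/s_I$ converges weakly, in probability, to the law of $\Upsilon$. From now on, $I$ and $I'$ range over the blocks of length $b$.

For fixed $q$, let $Z_I$ be the vector $Z_b$ computed on the block $I$. We first prove that the empirical law of the $Z_I$ converges in probability to the law of $Z$. By stationarity and Proposition \ref{p:linear}, it suffices to show that, for each vector $y$, the average over $(I,I')$ of
$$
\mathrm{cov}_{I,I'}=\bigl|\operatorname{Cov}\bigl(e^{i\langle y,Z_I\rangle},e^{i\langle y,Z_{I'}\rangle}\bigr)\bigr|
$$
tends to zero. Write $\langle y,Z_I\rangle=\sum_\Pi\psi_I(z,x)$. We use the L\'evy--Khintchine formula and the inequality $|e^u-e^{u'}|\le|u-u'|$ for $\operatorname{Re}u,\operatorname{Re}u'\le0$. They give
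$$
\mathrm{cov}_{I,I'}\le\int|e^{i\psi_I}-1|\,|e^{i\psi_{I'}}-1|\,d(\nu\times\mu).
$$
Let $A_I=\{S_I\one_A>0\}$, and let $K_l$ now denote the cells of $I$. Then
$$
|e^{i\psi_I(z,x)}-1|\le C\,\Theta_I(x)\min\bigl(1,\ |z|/e_b+z^2/d_b^2\bigr),
$$
where
$$
\Theta_I=\one_{A_I}+(S_I\one_A/a_b)^2+\sum_l|S_{K_l}g|/\sqrt{a_b}.
$$
By \eqref{e:trunc}, the square of the minimum has $\nu$-integral at most $C/w_b$. By Lemma \ref{l:path}(b), $\int\Theta_I^4\,d\mu\le Cw_b$. H\"older's inequality now gives
$$
\mathrm{cov}_{I,I'}\le C\bigl(\mu(A_I\cap A_{I'})/w_b\bigr)^{1/2}.
$$
For every $\epsilon>0$,
$$
\frac{\mu(A_I\cap A_{I'})}{w_b}\le2\mu_b(S_b\one_A\le\epsilon a_b)+\frac1{\epsilon^2a_b^2w_b}\int S_I\one_A\,S_{I'}\one_A\,d\mu .
$$
The upper limit of the first term is at most $2P(L(1)\le\epsilon)$. Since $\int(S_n\one_A)^2d\mu\le Cna_n$, the average of the second term is at most
$$
C\,\frac{b^2}{n^2}\cdot\frac{na_n}{\epsilon^2a_b^2w_b}=\frac{Cw_b}{\epsilon^2w_n}\to0 .
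$$
As $L(1)>0$ a.s., letting $\epsilon\downarrow0$ proves the claim about the $Z_I$.

Now put $\eta_I^\pm=(\widehat\theta_{I^\pm}-\theta)/\varepsilon_b$. Apply \eqref{e:den}--\eqref{e:offd} with $b$ in place of $n$. They show that $(\eta_I^+,\eta_I^-)$ differs from a fixed rational function of $Z_I$ by an error that vanishes in probability as $b\to\infty$ and then $q\to\infty$. The law of this error does not depend on $I$. The function is a.s.\ continuous at $Z$, and its value at $Z$ converges in law to $(\eta^+,\eta^-)$ as $q\to\infty$. Hence the empirical law of the pairs $(\eta_I^+,\eta_I^-)$ converges in probability to the law of $(\eta^+,\eta^-)$. Finally,
$$
\frac{|\bar\theta_I-\widehat\theta_n|}{s_I}=\frac{\bigl|\frac12(\eta_I^++\eta_I^-)-(\widehat\theta_n-\theta)/\varepsilon_b\bigr|}{|\eta_I^+-\eta_I^-|}.
$$
Here $(\widehat\theta_n-\theta)/\varepsilon_b=O_P(\varepsilon_n/\varepsilon_b)=o_P(1)$, because $\delta_n$ and $1/w_n$ are regularly varying with negative indices. The empirical law of these ratios therefore converges in probability to the law of $\Upsilon$, as required.
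\end{proof}

\end{document}
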